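# Alexandrov and Liebmann theorems for higher order mean curvatures in warped products, without star-shapedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle proved that closed embedded hypersurfaces of constant mean curvature in certain warped products are slices. The known extensions to the higher order mean curvatures $H_k$ assume that the hypersurface is star-shaped. We remove this assumption for every $k$ when the radial sectional curvature is non-increasing. Under Brendle's own curvature conditions, with round fibre, we remove both star-shapedness and embeddedness for the Gauss–Kronecker curvature $H_{n-1}$, and for locally strictly convex hypersurfaces with any constant $H_k$. These last results apply to the deSitter–Schwarzschild and Reissner–Nordström manifolds. We also treat hypersurfaces that cross the horizon.

## 1. Introduction

Let $n\ge3$ and $m=n-1$. Let $N$ be a closed connected Riemannian $m$-manifold, $I$ an open interval, and $h:I\to(0,\infty)$ a smooth function. For a constant $\rho$, put
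$$M=I\times N,\qquad g=dr^2+h(r)^2g_N,\qquad Q=\frac{h''}{h}+\frac{\rho-h'^2}{h^2}.$$
A *slice* is a hypersurface $\{r\}\times N$. Closed hypersurfaces are assumed smooth, connected and two-sided. We write $H_k$ for the normalized $k$-th elementary symmetric function of the principal curvatures. Brendle's conditions are:

- **(H1)** $I=(0,\bar r)$, and $h$ is smooth up to $0$ with $h(0)>0$, $h'(0)=0$, $h''(0)>0$.
- **(H2)** $h'>0$.
- **(H3)** $2h''/h-(n-2)(\rho-h'^2)/h^2$ is non-decreasing.
- **(H4)** $Q>0$.

### Previous results

Brendle [B] proved that if $\mathrm{Ric}_N\ge(n-2)\rho\,g_N$ and (H1)–(H4) hold, then every closed embedded hypersurface with constant $H_1$ is a slice. Borghini, Fogagnolo and Pinamonti [BFP] removed (H4) for hypersurfaces homologous to the horizon. There are also versions for sets of finite perimeter [MS] and for weighted mean curvature [BX, JS].

For $k\ge2$, the Alexandrov theorem holds in Euclidean space, hyperbolic space and the hemisphere [K, MR]. In Brendle's manifolds, the results I know of require $N$ to have constant curvature and the hypersurface to be *star-shaped*, that is, $\langle\partial_r,\nu\rangle\ge0$:

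- Brendle and Eichmair [BE] treated embedded, convex, star-shaped hypersurfaces with constant $H_k$.
- Li, Wei and Xiong [LWX] removed convexity.
- Wu and Xia [WX] treated quotients $H_k/H_l$ and linear relations among the $H_k$.
- Gao and Ma [GM] treated immersed star-shaped hypersurfaces for $k\le n-2$.

Related results in [AIR] also assume a sign for $\langle\partial_r,\nu\rangle$. The obstacle is that for $k\geq 2$ the Minkowski formula has an error term with the sign of $\langle\partial_r,\nu\rangle$.

### New results

Let $\Gamma\subset\mathbb R^m$ be an open, convex, symmetric cone containing the positive cone. A smooth symmetric function $F:\Gamma\to(0,\infty)$ is *admissible* if it is concave, homogeneous of degree one, and satisfies
$$F(1,\dots,1)=1,\qquad F_i:=\frac{\partial F}{\partial\kappa_i}>0,\qquad \sum_iF_i\kappa_i^2\ge F^2 .$$
An *$F$-hypersurface* is a closed immersed hypersurface, with a unit normal $\nu$, whose principal curvatures satisfy $\kappa\in\Gamma$ and $F(\kappa)=c$ for a constant $c$.

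Under (H2), every closed hypersurface with constant $H_k$ is an $F$-hypersurface for an admissible $F$. So is every closed hypersurface with $H_l\neq0$ and constant $H_k/H_l$, where $l<k$. See Section 2.

The first theorem uses the condition

- **(H3\*)** $h''/h$ is non-decreasing.

**Theorem 1.** *Assume $\sec_N\ge\rho$, (H2), (H3\*) and (H4). Then every embedded $F$-hypersurface is a slice. In particular, for each $1\le k\le n-1$, every closed embedded hypersurface with constant $H_k$ is a slice.*

No star-shapedness, convexity or homological condition is assumed. The fibre need not have constant curvature, and no horizon is needed. Examples with $N=S^m$ and $I=(0,\infty)$ are $h=\cosh r$, $h=e^{r^2}$ and $h=\tanh r$.

The second theorem uses only Brendle's condition (H3).

**Theorem 2.** *Let $N$ be the unit sphere $S^m$ and $\rho=1$. Assume (H2), (H3) and (H4). Let $\Sigma$ be an $F$-hypersurface with shape operator $A$.*

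*(a) If $A>0$ everywhere, then $\Sigma$ is a slice. Here $\Sigma$ need only be immersed.*

*(b) If $\Sigma$ is embedded and $A>0$ at the points where $\partial_r$ is tangent to $\Sigma$, then $\Sigma$ is a slice.*

*(c) If $\Sigma$ is embedded, its projection to $S^m$ is not contained in an open hemisphere.*

**Corollary 3.** *Under the assumptions of Theorem 2 on $M$, every closed immersed hypersurface with constant Gauss–Kronecker curvature $H_{n-1}$ is a slice. The same holds for constant $H_{n-1}/H_l$ with $l<n-1$.*

By [B, Section 5], this applies to the Schwarzschild, (anti-)deSitter–Schwarzschild and Reissner–Nordström manifolds. For $n=3$ it supplies the only missing case, $k=2$, of the Alexandrov theorem for $H_k$ in these spaces.

Finally we let $h'$ change sign. To my knowledge this result is new even for $H_1$.

**Theorem 4.** *Let $I=(-\bar r,\bar r)$, let $h$ be even, and let $\sec_N\ge\rho$. Assume (H2), (H3\*) and (H4) on $(0,\bar r)$. Then an embedded $F$-hypersurface $\Sigma$ is either a slice, or it is invariant under $r\mapsto-r$ and $\Sigma\cap\{r>0\}$ is a graph over an open subset of $N$.*

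### Scope

Direct differentiation gives
$$(h^nQ)'=\frac{h^n}{2}\Big(2\frac{h''}{h}-(n-2)\frac{\rho-h'^2}{h^2}\Big)',\qquad (h^2Q)'=h^2\Big(\frac{h''}{h}\Big)'.\tag{1}$$
So (H3) says that $h^nQ$ is non-decreasing, and (H3\*) says that $h^2Q$ is non-decreasing. Given (H2) and (H4), condition (H3\*) is the stronger one, and the Schwarzschild metric does not satisfy it. For $2\le k\le n-2$, I do not prove the unconditional Alexandrov theorem in the Schwarzschild manifold. There I obtain only Theorem 2.

The proofs use no Heintze–Karcher inequality. Theorems 1 and 4 use a reflection that is conformal but not isometric. A gradient estimate and the concavity of $F$ show that this reflection strictly decreases $F$. Theorem 2 is reduced to rotational hypersurfaces, which are excluded by a Riccati comparison between their outer and inner sheets.

The reflection method is due to Alexandrov [A]; see [K] for $H_k$. Spherical reflection was applied to Euclidean constant mean curvature surfaces by McCuan [Mc]. The auxiliary function in Lemma 5 is familiar from height estimates and rigidity theorems [R, AD, AIR].

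## 2. Preliminaries

### Curvature functions

Adding a vector with non-negative entries to a point of $\Gamma$ stays in $\Gamma$ and does not decrease $F$. Since $0\notin\Gamma$, every vector of $\Gamma$ has a positive entry. Concavity and homogeneity give, with $\mathbf 1=(1,\dots,1)$,
$$F(\kappa+s\mathbf 1)\ge F(\kappa)+s\quad(s\ge0),\qquad \sum_iF_i\ge1 .\tag{2}$$

For $0\le l<k\le m$, the function $F=(H_k/H_l)^{1/(k-l)}$ is concave with $F_i>0$ on the Gårding cone $\Gamma_k=\{H_1,\dots,H_k>0\}$. This cone is convex and is the component of $\{H_k>0\}$ containing the positive cone. These facts are classical; see [L, Chapter XV].

To check the remaining condition, put $q_j=H_{j+1}/H_j$, with $H_{m+1}=0$. Newton's inequalities give $q_0\ge\dots\ge q_k$ on $\Gamma_k$, and hence $F\le q_l$. The identity $\sum_i\kappa_i^2\,\partial_iH_j=mH_1H_j-(m-j)H_{j+1}$ then gives
$$\sum_iF_i\kappa_i^2=\frac{F}{k-l}\big((m-l)q_l-(m-k)q_k\big)\ge Fq_l\ge F^2 .$$
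Thus $F$ is admissible.

### The conformal cylinder

Define $t$ and $\psi$ by $dt=dr/h$ and $d\psi=h\,dr=h^2dt$. Then
$$g=h^2g_0,\qquad g_0=dt^2+g_N,$$
and we regard $M$ as an open subset of the cylinder $\mathbb R\times N$. "Higher" refers to larger $t$. Put
$$f=h'(r)=\frac{d\log h}{dt},\qquad X=h\,\partial_r=D\psi,\qquad z=\langle\partial_r,\nu\rangle,\qquad u=\langle X,\nu\rangle=hz,$$
where $D$ is the connection of $g$. Then $DX=f\,\mathrm{Id}$.

We use the convention $A=D\nu$. The principal curvatures with respect to $g$ and $g_0$ are related by
$$h\kappa_i=\kappa_i^0+fz .\tag{3}$$

Assume (H2). At a highest point of a closed hypersurface, (3) shows that all principal curvatures with respect to $\partial_r$ are positive. This has two consequences.

- On an $F$-hypersurface, $\nu=\partial_r$ at every highest point.
- Suppose $H_k$ is constant, or $H_l\ne0$ and $H_k/H_l$ is constant. Choose $\nu=\partial_r$ at a highest point. Then $H_k>0$ everywhere, so $\kappa\in\Gamma_k$ everywhere by connectedness. Hence the hypersurface is an $F$-hypersurface.

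Since $\Gamma_m$ is the positive cone, Corollary 3 follows from Theorem 2(a).

### The support function

On an $F$-hypersurface let $L=F^{ij}\nabla_i\nabla_j$, where $F^{ij}$ is the derivative of $F$ with respect to $A$. This operator is elliptic.

**Lemma 5.** *Let $\sec_N\ge\rho$ and $P=u-c\psi$. At every point where $f>0$, $Q>0$ and $z\ge0$, we have $LP\le0$, with strict inequality if $0<z<1$. If $f>0$, $Q>0$ and $z\ge 0$ on all of $\Sigma$, then the image of $\Sigma$ is a slice.*

*Proof.* Let $e_i$ be an orthonormal basis of principal directions at a point. We have
$$\nabla\psi=X^\top,\qquad \nabla^2\psi(e_i,e_i)=f-u\kappa_i,\qquad\nabla u=AX^\top .$$
By the Codazzi equation,
$$\nabla^2u(e_i,e_i)=\langle(\nabla_{X^\top}A)e_i,e_i\rangle+\langle R(e_i,X^\top)\nu,e_i\rangle+f\kappa_i-u\kappa_i^2 .$$
From $DX=f\,\mathrm{Id}$ we get $R(Y,Z)X=(Yf)Z-(Zf)Y$. Since $X^\top=X-u\nu$, the curvature term equals $-uK_i$, where $K_i=\sec(e_i,\nu)+h''/h$.

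The curvature formula for a warped product gives $K_i\ge a_iQ$, where
$$a_i=1-\langle\partial_r,e_i\rangle^2-z^2\ge0,\qquad \sum_ia_i=(m-1)(1-z^2).$$
Since $F$ is constant and $\sum F_i\kappa_i=c$, we obtain
$$LP=cf\Big(1-\sum_iF_i\Big)-u\Big(\sum_iF_i\kappa_i^2-c^2\Big)-u\sum_iF_iK_i .$$
All three terms are non-positive, and the last is negative if $0<z<1$.

If the hypotheses hold everywhere, $P$ is constant by the maximum principle. Then $z\in\{0,1\}$ everywhere. Since $z\neq0$ at a highest point, $z\equiv1$. ∎

## 3. Conformal reflection: proofs of Theorems 1 and 4

In this section $\sec_N\geq\rho$ and $\Sigma$ is an embedded $F$-hypersurface. Every loop in $\mathbb R\times N$ can be translated off $\Sigma$, so $\Sigma$ separates the cylinder into two components. Let $\Omega$ be the component out of which $\nu$ points.

For a level $\lambda$, put $\Sigma_\lambda=\Sigma\cap\{t>\lambda\}$. The reflection of $x=(t,p)$ is $x^*=(2\lambda-t,p)$. A star on a function of $t$ denotes its value at $2\lambda-t$.

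Put $W=h^2Q$, regarded as a function of $t$. We call $\lambda\in t(I)$ a *reflecting level* if

- $f>0$ and $Q>0$ on $M\cap\{t\ge\lambda\}$, and
- $W(\lambda+\tau)\ge W(\lambda-\tau)$ whenever $\tau>0$ and $\lambda\pm\tau\in t(I)$.

**Lemma 6.** *Let $\lambda$ be a reflecting level, let $t>\lambda$, and suppose that $t$ and $2\lambda-t$ lie in $t(I)$. Then $f+f^*>0$ and*
$$(f+f^*)\big(\psi-\psi(\lambda)\big)\ge h\,(h-h^*).$$

*Proof.* Let $v=1/h$, and let dots denote $d/dt$. Then $\dot v=-fv$ and $\ddot v=(f^2-hh'')v=(\rho-W)v$. The Wronskian
$$\omega=v\,\frac{dv^*}{dt}-\dot v\,v^*=(f+f^*)\,vv^*$$
satisfies $\omega(\lambda)>0$ and $\dot\omega=(W-W^*)vv^*\ge0$. So $\omega$ is positive and non-decreasing. Since $\frac{d}{dt}(v^*/v)=\omega h^2$,
$$\frac h{h^*}-1=\int_\lambda^t\omega h^2\le\omega(t)\big(\psi-\psi(\lambda)\big)=\frac{(f+f^*)(\psi-\psi(\lambda))}{hh^*}.\qquad∎$$

The next lemma is the key step. We give the reflected cap $\Sigma_\lambda^*$ the reflected orientation, and write $\kappa^*$ for its principal curvatures in the metric $g$.

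**Lemma 7.** *Let $\lambda\ge\min_\Sigma t$ be a reflecting level, and suppose $z>0$ on $\Sigma_\lambda$. Then $F(\kappa^*)<c$ at every point of $\Sigma_\lambda^*\cap M$ at which $\kappa^*\in\Gamma$.*

*Proof.* Each component of $\Sigma_\lambda$ has non-empty boundary in $\{t=\lambda\}$, and $P\ge-c\psi(\lambda)$ on that boundary. By Lemma 5, $LP\le0$ on the component. Also $P$ is not constant there, since otherwise $z\equiv1$ and $t$ would be constant. The strong maximum principle gives the gradient estimate
$$hz>c\big(\psi-\psi(\lambda)\big)\quad\text{on }\Sigma_\lambda .\tag{4}$$

The reflection is an isometry of $g_0$ and reverses the sign of $z$. By (3), at corresponding points $x$ and $x^*$,
$$h\kappa=h^*\kappa^*+(f+f^*)\,z\,\mathbf 1,$$
where $z=z(x)$. Now (2), (4) and Lemma 6 give
$$hc\ \ge\ h^*F(\kappa^*)+(f+f^*)z\ >\ h^*F(\kappa^*)+c(h-h^*).$$
Hence $F(\kappa^*)<c$. ∎

Call $\lambda\in\mathbb R$ *good* if

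1. $z>0$ on $\Sigma\cap\{t\ge\lambda\}$, and
2. $[2\lambda-t,t)\times\{p\}\subset\Omega$ for every $(t,p)\in\Sigma_\lambda$.

The segments in condition 2 are taken in the full cylinder and may leave $M$.

**Proposition 8.** *Suppose $t$ is bounded above on $\Omega$. Let $b\in[-\infty,\infty)$, and suppose that every $\lambda\in t(I)$ with $\lambda>b$ is a reflecting level. Then every real $\lambda>b$ is good.*

*Proof.* Every level above $\max_\Sigma t$ is good, and so is every level above a good level.

*Step 1: the set of good levels is open.* Suppose $\lambda$ is good and $\lambda_j\uparrow\lambda$ are not. By compactness, condition 1 holds at $\lambda_j$ for large $j$, so condition 2 fails. Points just below a point of $\Sigma$ with $z>0$ lie in $\Omega$. Hence there are points $(t_j,p_j),(t_j',p_j)\in\Sigma$ with
$$t_j>\lambda_j,\qquad 2\lambda_j-t_j\le t_j'<t_j.$$
Pass to limits $(t,p)$ and $(t',p)$. If $t'<t$, then condition 2 fails at $\lambda$. If $t'=t$, then $\partial_t$ is tangent to $\Sigma$ at $(t,p)$, and condition 1 fails at $\lambda$. Both are impossible.

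Now let $\lambda$ be the infimum of the good levels, and suppose $\lambda>b$. Then $z>0$ on $\Sigma_\lambda$. If $\lambda<\min_\Sigma t$, then $\Sigma$ is a slice by Lemma 5, and all levels are good, which is a contradiction. So $\min_\Sigma t\le\lambda\le\max_\Sigma t$, and Lemma 7 applies. We show that $\lambda$ is good, contradicting Step 1.

*Step 2: condition 2 holds at $\lambda$.* Let $x=(t,p)\in\Sigma_\lambda$. Since the levels above $\lambda$ are good, $(2\lambda-t,t)\times\{p\}\subset\Omega$. In particular $\Sigma_\lambda^*\subset\overline\Omega$.

Suppose $x^*\in\Sigma$. Then $x^*\in M$, and $\Sigma_\lambda^*$ touches $\Sigma$ from inside at $x^*$. The common tangent space is transversal to $\partial_t$. The segment above $x^*$ lies in $\Omega$, so both normals point downward and therefore agree. Hence the shape operators satisfy $A^*\ge A$ at $x^*$. This gives $\kappa^*\in\Gamma$ and $F(\kappa^*)\ge c$, contradicting Lemma 7.

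*Step 3: condition 1 holds at $\lambda$.* Let $x=(\lambda,p)\in\Sigma$. If $z(x)<0$, the points just above $x$ lie in $\Omega$. The upward ray from $x$ then meets $\Sigma$ again, and Step 2 gives $x\in\Omega$, which is false. So $z\ge0$ on $\Sigma\cap\{t=\lambda\}$.

Suppose $z(x)=0$. Choose coordinates $(\xi,\eta)\in\mathbb R^{m-1}\times\mathbb R$ on $N$ such that, near $x$,
$$\Sigma=\{\eta=\varphi(\xi,t)\},\qquad\Omega=\{\eta<\varphi(\xi,t)\}.$$
Put $\varphi^*(\xi,t)=\varphi(\xi,2\lambda-t)$ and $\chi=\varphi-\varphi^*$. Then $\chi=0$ on $\{t=\lambda\}$, and $\chi>0$ for $t<\lambda$ by Step 2.

On $\{t=\lambda\}$ we have $\varphi_t\le0$, with equality at $x$. Hence $\varphi_{\xi t}=0$ at $x$, and $\varphi$ and $\varphi^*$ have the same 2-jet there. So near $x$ the graphs of all convex combinations of $\varphi$ and $\varphi^*$ have curvatures in $\Gamma$. Linearizing along this segment and using Lemma 7, we obtain
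$$-a^{ij}\chi_{ij}+b^i\chi_i+b^0\chi=c-F(\kappa^*)>0\qquad(t<\lambda),$$
with bounded coefficients and $(a^{ij})$ uniformly positive definite.

Hopf's boundary lemma, which needs no sign on $b^0$ because $\chi(x)=0$, gives $\chi_t(x)\ne0$. But $\chi_t(x)=2\varphi_t(x)=0$. ∎

**Proof of Theorem 1.** By (1), every level in $t(I)$ is reflecting. Since $\nu=\partial_r$ at a highest point, $t$ is bounded above on $\Omega$. Proposition 8 with $b=-\infty$ gives $z>0$ on $\Sigma$. By Lemma 5, $\Sigma$ is a slice. ∎

**Proof of Theorem 4.** Normalize $t$ to vanish at $r=0$. Then $W$ is even and non-decreasing in $|t|$, so every positive level in $t(I)$ is reflecting.

Suppose first that $\Omega$ is unbounded. After applying the isometry $r\mapsto-r$ if necessary, $\Omega$ contains the lower end of the cylinder. At a lowest point of $\Sigma$ we then have $\nu=\partial_r$, and $\kappa_i\le f/h$ by (3). Some $\kappa_i$ is positive, so $f>0$ at this point. Hence $\Sigma\subset\{r>0\}$, and $\Sigma$ is a slice by Theorem 1.

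Suppose next that $\Omega$ is bounded. Apply Proposition 8 with $b=0$ to $\Sigma$ and to its mirror image. This gives $z>0$ on $\Sigma\cap\{t>0\}$, and
$$(-|t|,|t|)\times\{p\}\subset\Omega\qquad\text{for every }(t,p)\in\Sigma .$$
So all points of $\Sigma$ on a given line $\mathbb R\times\{p\}$ have the same value of $|t|$. If this value is positive, the line meets the bounded set $\Omega$ and therefore contains at least two points of $\Sigma$. These are exactly $(\pm t,p)$. ∎

## 4. Proof of Theorem 2(c)

From now on $N=S^m$, $\rho=1$, and (H2)–(H4) hold. Rescaling $g$ preserves these hypotheses, so we may take $c=1$. By (1),
$$\mu:=h^{m+1}Q\quad\text{is positive and non-decreasing in }t.$$
Identify the cylinder with $\mathbb R^n\setminus\{0\}$ by $x=e^tp$. Orthogonal maps are isometries of $g$.

Suppose that an embedded $F$-hypersurface $\Sigma$ lies in a half-space $\{x\cdot e_0>0\}$, where $|e_0|=1$. Then $\Sigma$ bounds a compact region $\overline\Omega$ in this half-space, with outward normal $\nu$. We derive a contradiction.

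### Step 1: rotational symmetry

Fix a unit vector $e\perp e_0$. Let $\beta=\arctan\big((x\cdot e)/(x\cdot e_0)\big)$ be the angle around the subspace $\Lambda=\{e_0,e\}^\perp$. The maps $\beta\mapsto2\beta_0-\beta$ are reflections in hyperplanes containing $\Lambda$. They are isometries, so Alexandrov's method [A, K] applies in its usual form.

Specifically, define good levels as in Section 3, with $\beta$ in place of $t$, and let $\beta_0$ be their infimum. This level is not good, so there is an interior or boundary touching as in Steps 2 and 3 of Proposition 8. This time both hypersurfaces satisfy $F=1$. By the strong maximum principle or Hopf's lemma, they coincide near the touching point. By the strong maximum principle and connectedness, $\Sigma$ is then symmetric about the hyperplane $\{\beta=\beta_0\}$. Moreover $\langle\partial_\beta,\nu\rangle>0$ on $\Sigma\cap\{\beta>\beta_0\}$.

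This hyperplane contains the Euclidean centroid $x_0$ of $\Omega$. Since $x_0\cdot e_0>0$, it equals $\mathrm{span}(\Lambda,x_0)$. As $e$ varies we obtain every hyperplane through $0$ and $x_0$. So $\Sigma$ is rotationally symmetric about the axis $\mathbb Rx_0$.

Averaging the inequality $x\cdot e_0>0$ over an orbit shows that $x\cdot x_0>0$ on $\Sigma$. We may therefore repeat the argument with $e_0=x_0/|x_0|$. Then $\beta_0=0$ for every $e$.

Let $\theta\in[0,\pi/2)$ be the angle from the axis, and write the $g_0$-unit normal as $z\,\partial_t+w\,\partial_\theta$. We have shown that $w>0$ off the axis. Hence the highest and lowest points of $\Sigma$ lie on the axis, and the profile curve is an arc joining them.

Parametrize this arc by $g_0$-arclength $s$, starting at the top. In this section dots denote $d/ds$. Then
$$\dot t=-w,\qquad\dot\theta=z .$$
So $t$ strictly decreases, while $z=1$ at the top and $z=-1$ at the bottom.

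### Step 2: a Riccati equation

Let $\kappa_1$ be the principal curvature along the profile. For the rest of this section, $\kappa$ denotes the common value of the other $m-1$ principal curvatures. Both poles are umbilic, so $\kappa_1=\kappa=1$ there.

The equation $F(\kappa_1,\kappa,\dots,\kappa)=1$ determines $\kappa_1$ as a smooth, strictly decreasing function of $\kappa$, on an open interval containing all values that $\kappa$ takes. This function is convex because $F$ is concave. Write
$$\kappa_1=\kappa+\Delta(\kappa).$$
Then $\Delta$ is convex and strictly decreasing, with $\Delta(1)=0$ and $\Delta'(1)=-m$. Define
$$B(\kappa)=(1-\kappa)\exp\int_\kappa^1\Big(\frac m{\Delta(\sigma)}-\frac1{1-\sigma}\Big)d\sigma,\qquad E=-B'=\frac{mB}{\Delta}.$$
The integrand is smooth at $\sigma=1$. So $B$ and $E$ are smooth, $E>0$, and $B$ has the sign of $1-\kappa$. By convexity, $m+\Delta'\le0$ for $\kappa<1$ and $m+\Delta'\ge0$ for $\kappa>1$. Therefore
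$$E'=-\frac{mB\,(m+\Delta')}{\Delta^2}\ge0.\tag{5}$$

Write $z=\cos\alpha$ and $w=\sin\alpha$. By (3),
$$h\kappa_1=\dot\alpha+fz,\qquad h\kappa=w\cot\theta+fz .\tag{6}$$
Thus $\dot\alpha=w\cot\theta+h\Delta$. We also have $\dot h=-fhw$ and $\dot f=-hh''w$.

Put $S=\sin\theta$, $\varrho=hS$, and $y=w/S$, which is positive off the axis. Then $\dot\varrho/\varrho=z\cot\theta-fw$. Differentiating $y$ and the second equation of (6) gives
$$\dot y=\frac{zh\Delta}{S},\qquad \dot\kappa=\Delta\,\frac{\dot\varrho}{\varrho}-hQ\,wz .$$
Since $mB=E\Delta$, it follows that
$$\frac d{ds}\big(\varrho^mB\big)=E\mu\,S^m\,wz .\tag{7}$$
Set $J=\varrho^mB/y$. Using $\Delta=mJy/(E\varrho^m)$, we obtain
$$\dot J=z\,\Phi,\qquad \Phi=E\mu\,S^{m+1}-\frac{mJ^2}{E\,h^{m-1}S^{m+1}} .\tag{8}$$
For fixed $\theta$ and $J$, the expression $\Phi$ is non-decreasing in each of the positive variables $E$, $\mu$ and $h$.

### Step 3: comparison of the two sheets

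By (6),
$$\dot z=-h\kappa_1<0\quad\text{at every point where }z=0\text{ and }\kappa\le1.\tag{9}$$
Let $s_*$ be the first zero of $z$. By (7), $B>0$ on $(0,s_*]$, so $\kappa<1$ and $J>0$ there. By (9), $z$ becomes negative after $s_*$.

Let $(s_*,s_1)$ be the maximal interval on which $z<0$. Either $s_1$ is the bottom pole, or $z(s_1)=0$. Put $\theta_*=\theta(s_*)$ and $\theta_1=\theta(s_1)<\theta_*$.

Over $(\theta_1,\theta_*]$, regard the arcs before and after $s_*$ as graphs in $\theta$. Mark their quantities by $+$ and $-$ respectively. For $\theta<\theta_*$,
$$h_+>h_-,\qquad\mu_+\ge\mu_-,\qquad z_+>0>z_- .$$
Let $d=J_+-J_-$. By (8), $d$ is $C^1$ on $(\theta_1,\theta_*]$, with
$$d'=\Phi_+-\Phi_-,\qquad d(\theta_*)=0.$$

Consider a value of $\theta$ at which $\kappa_+<\kappa_-$. By (6), $\kappa=(y/h)\cos\theta+fz/h$. Since $f>0$ and $\cos\theta>0$, we get $y_+/h_+<y_-/h_-$. So the quantity $a=\varrho^m/y=S^mh^{m-1}(h/y)$ satisfies $a_+>a_-$. Since $J=aB$, $B_+>0$ and $B$ is strictly decreasing,
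$$\kappa_+<\kappa_-\quad\Longrightarrow\quad d\ge a_-(B_+-B_-)>0 .\tag{10}$$

Because $B'<0$, the function $E$ is a smooth function of $B$. We use (10) where $\kappa_+<\kappa_-$, and (5) elsewhere. On each compact subinterval of $(\theta_1,\theta_*]$ this gives
$$E_+\ge E_--C|d|$$
for some constant $C$. The monotonicity and local Lipschitz continuity of $\Phi$ then give $d'\ge-C'|d|$ on that subinterval.

If $d$ were positive somewhere, Gronwall's inequality would give $d(\theta_*)>0$. Hence $d\le0$ throughout. By (10) and (5),
$$\kappa_-\le\kappa_+<1,\qquad E_-\le E_+,\qquad 0<J_+\le J_- .$$
Since $h_+>h_-$ and $m\ge2$, formula (8) now gives
$$d'>0\quad\text{on }(\theta_1,\theta_*).$$

Suppose $s_1$ is the bottom pole, so that $\theta_1=0$. By (6), $y_-\to h+f>0$ as $\theta\to0$, and so $J_-\to0$. Hence $\liminf_{\theta\to0}d\ge0$. This contradicts $d'>0$ and $d(\theta_*)=0$.

Suppose instead that $z(s_1)=0$. Then $\kappa(s_1)\le1$, so $\dot z(s_1)<0$ by (9). This is impossible, because $z<0$ just before $s_1$.

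This proves Theorem 2(c). ∎

## 5. Proof of Theorem 2(a) and (b)

We need a lemma of Hadamard type.

**Lemma 9.** *Let $G$ be a compact connected Riemannian $m$-manifold, $m\ge2$, with non-empty strictly convex boundary. Let $\Pi:G\to S^m$ be a local isometry. Then $\Pi$ is injective and $\partial G$ is connected. Moreover $\Pi(G)$ lies in an open hemisphere and is the convex hull of $\Pi(\partial G)$.*

*Proof.* We use two standard consequences of strict convexity. Any two points of $G$ are joined by a minimizing geodesic. A geodesic coming from the interior can meet $\partial G$ only transversally. Minimizing geodesics have length at most $\pi$, since the curvature is $1$.

Fix an interior point $p$. Let $U$ be the set of unit vectors at $p$ whose geodesics stay in the interior during the time interval $[0,\pi]$. This set is open.

It is also closed. The endpoints of these geodesics lie in the finite set of interior preimages of $-\Pi(p)$. So a limit geodesic ends at an interior point, and by transversality it cannot touch $\partial G$ earlier.

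The direction of a shortest path to $\partial G$ is not in $U$. Since the unit sphere at $p$ is connected, $U$ is empty.

This holds for every interior point. Extending geodesics slightly backwards, we see that every geodesic from $p$ reaches $\partial G$ at a time less than $\pi$. By transversality this time depends continuously on the direction. These geodesics cover $G$. Hence $\Pi$ is injective and $\partial G$ is connected.

The set $K=\Pi(G)$ contains the shortest arc between any two of its non-antipodal points. Suppose $K$ contained a pair $\pm q$. Then it would contain the great semicircle from $q$ to $-q$ through any third point of $\partial K$, contradicting strict convexity. So $K$ is compact, convex and free of antipodal pairs, and therefore lies in an open hemisphere. Each interior point of $K$ lies on a chord with endpoints in $\partial K$, so $K$ is the convex hull of $\partial K$. ∎

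Let $\Sigma$ be an immersed $F$-hypersurface with $A>0$ on $Z=\{z=0\}$. If $Z$ is empty, then $z>0$, and $\Sigma$ is a slice by Lemma 5. We assume $Z\ne\emptyset$ and derive a contradiction in both cases (a) and (b). Let $\Pi:\Sigma\to S^m$ be the projection.

### The projection lies in a hemisphere

Let $x\in Z$. Choose normal coordinates $(\xi,\eta)$ on $S^m$ at $\Pi(x)$, with $\nu(x)$ pointing along $\partial_\eta$. Near $x$, the hypersurface is a graph $\eta=\varphi(\xi,t)$. At $x$ we have $d\varphi=0$, and the Hessian of $\varphi$ is negative definite by (3).

The function $z$ has the sign of $-\varphi_t$. So $Z$ is locally the smooth hypersurface of $\Sigma$ on which $\varphi(\xi,\cdot)$ attains its maximum $\varphi_0(\xi)$. The function $\varphi_0$ has zero gradient and negative definite Hessian at $\xi=0$. The projection $\Pi$ maps each of the two sides $\{\pm z\ge0\}$ homeomorphically onto a neighbourhood of the origin in $\{\eta\le\varphi_0(\xi)\}$.

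Away from $Z$, the map $\Pi$ is a local diffeomorphism. Consequently, with the charts and metric pulled back by $\Pi$, every component of $\{z\ge0\}$ or of $\{z\le0\}$ satisfies the hypotheses of Lemma 9.

Take a component $Z_0$ of $Z$, and let $G_\pm$ be the components of $\{\pm z\ge0\}$ containing it. By Lemma 9, $\partial G_+=\partial G_-=Z_0$. So $G_+\cup G_-$ is open and closed in $\Sigma$, and equals $\Sigma$. Both $G_\pm$ project injectively onto the convex hull $K$ of $\Pi(Z_0)$, and $K$ lies in an open hemisphere $\{p\cdot e_0>0\}$.

If $\Sigma$ is embedded, this contradicts Theorem 2(c). This proves (b).

### Embeddedness when $A>0$

To prove (a), it remains to show that $\Sigma=G_+\cup G_-$ is embedded when $A>0$ everywhere.

Define a radial coordinate $\zeta$ by $d\zeta=dt/h$, and regard $\gamma=f/h$ as a function of $\zeta$. By (H4),
$$\frac{d\gamma}{d\zeta}=hh''-h'^2=h^2Q-1>-1 .$$
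The sheets $G_\pm$ are graphs of functions $\zeta_\pm$ on $K$. These functions are continuous, smooth in the interior, and equal on $\partial K$.

In what follows, $\nabla$ is the connection of $S^m$. By the conformal change formula underlying (3), the second fundamental form of a graph is a positive multiple of
$$z\big(-\nabla^2t+f\,(g_{S^m}+dt\otimes dt)\big)=hz\big(-\nabla^2\zeta+\gamma(\zeta)\,g_{S^m}\big).$$
So $A>0$ gives
$$\nabla^2\zeta_+<\gamma(\zeta_+)\,g_{S^m},\qquad\nabla^2\zeta_->\gamma(\zeta_-)\,g_{S^m}.$$
Hence $\delta=\zeta_--\zeta_+$ satisfies $\nabla^2\delta>-\delta\,g_{S^m}$ at every interior point where $\delta\ge0$.

The function $\ell(p)=p\cdot e_0$ is positive on $K$ and satisfies $\nabla^2\ell=-\ell\,g_{S^m}$. If $\delta\ge0$ at some interior point, then $\delta/\ell$ attains a non-negative maximum at an interior point. At that point $\nabla^2\delta\le-\delta\,g_{S^m}$, a contradiction.

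Thus $\zeta_-<\zeta_+$ in the interior of $K$, so $\Sigma$ is embedded. This again contradicts Theorem 2(c), and proves (a). ∎
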